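\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\flag}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dens}{dens}
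\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Dense subspaces and biorthogonal systems]{On dense subspaces without uncountable biorthogonal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Normed spaces, dense subspaces, biorthogonal systems, WLD Banach spaces, Cohen model, densely isomorphic normed spaces}
\subjclass[2020]{46B20, 46B26 (primary), and 03E35, 46C05 (secondary)}

\begin{abstract} We prove in ZFC that $\ell_2(\omega_1)$, and more generally every Weakly Lindel\"of Determined (WLD) Banach space of density $\omega_1$, has a dense linear subspace with no uncountable biorthogonal system. H\'ajek and Russo obtained this under the Continuum Hypothesis and asked whether a non-separable normed space without such systems exists in ZFC. No WLD space of larger density has such a subspace.

For general Banach spaces, the natural conjecture is that such a dense subspace exists exactly when the density is at most $\omega_1$ and there is no copy of $\ell_1(\omega_1)$. We show that this is independent of ZFC: it is true in the Cohen model and false under Martin's Axiom for $\omega_1$. Finally, we answer a second question of H\'ajek and Russo by proving that any two dense subspaces of $\ell_\infty$ are densely isomorphic.
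\end{abstract}
\maketitle

\section{Introduction}
The axioms of set theory do not decide whether every non-separable Banach space has an uncountable biorthogonal system. Kunen built a counterexample under the Continuum Hypothesis (CH), see \cite[\S 7]{Negr}, whereas Todor\v{c}evi\'c \cite{Tod} proved that Martin's Maximum leaves no room for one. For incomplete spaces the problem was taken up by H\'ajek and Russo \cite{HR}. Their main result \cite[Theorem B]{HR} says that, under CH, each WLD Banach space of density $\omega_1$ has a dense subspace with no uncountable biorthogonal system. They asked if CH can be removed and, indeed, if ZFC provides any non-separable normed space without such systems. Our main result answers both questions, with a stronger conclusion.

\begin{theoremA} Every WLD Banach space $X$ with $\dens X=\omega_1$ has a dense subspace $Y$ such that the closure of each non-separable subspace of $Y$ has finite codimension in $X$. In particular, $Y$ contains no uncountable biorthogonal system.
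\end{theoremA}

Thus Todor\v{c}evi\'c's theorem fails without completeness in every model of ZFC, already for inner product spaces. The proof, in Section \ref{Sec: A}, also covers $C([0,\omega_1])$ and it leads to a non-separable subspace of $\ell_\infty$ with no uncountable biorthogonal system.

The argument owes much to two earlier works, both descending from Klee's geometric vectors \cite{Klee}. The reduction to the non-vanishing of determinants is from \cite{HR}, where the parameters of the vectors are then chosen by diagonalising against an $\omega_1$-enumeration of $X^*$. The vectors that we use, defined through coherent injections, are those of Koszmider \cite[\S 3]{Kos}. He showed in ZFC that they form an \emph{overcomplete} set, that is, every uncountable subset is linearly dense. This controls the vectors, but not their linear combinations. We control the latter by taking the parameters from a Cantor set that satisfies essentially no analytic relations in several variables (Lemma \ref{lem: thin}).\smallskip

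In the opposite direction, \cite[Theorem C]{HR} excludes WLD spaces of density $\cc^+$, which leaves the range $\omega_2\leq\dens X\leq\cc$ untouched. This gap is closed in Section \ref{Sec: B} by Hajnal's free set theorem, applied much as Russo and Somaglia \cite[Theorem 3.6]{RS} applied it to overcomplete sets.

\begin{theoremB} A WLD Banach space $X$ has a dense subspace without uncountable biorthogonal systems if and only if $\dens X\leq\omega_1$.
\end{theoremB}

One would now like to drop the WLD assumption. Apart from size, there is one evident obstruction, namely a copy of $\ell_1(\omega_1)$, whose basis can be perturbed into any dense subspace. The best possible result would therefore be the following.
\begin{quote}
$(\star)$ \emph{A Banach space $X$ has a dense subspace without uncountable biorthogonal systems if and only if $\dens X\leq\omega_1$ and $X$ contains no copy of $\ell_1(\omega_1)$.}
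\end{quote}

\begin{theoremC} The statement $(\star)$ is independent of {\rm ZFC}. More precisely:
\begin{enumerate}
\item $(\star)$ holds after adding $\omega_2$ Cohen reals to a model of {\rm CH};
\item under ${\rm MA}_{\omega_1}$, there is an Asplund space of density $\omega_1$ all of whose dense subspaces contain uncountable biorthogonal systems.
\end{enumerate}
\end{theoremC}

The proof occupies Section \ref{Sec: C}. By (ii), Theorem A cannot be extended in ZFC even to Asplund spaces. By (i), it is consistent with $\cc=\omega_2$ that every normed space of density larger than $\omega_1$ has an uncountable biorthogonal system, so that no ZFC example can have density $\cc$. For comparison, Brech and Koszmider \cite{BK} gave a consistent example of density $\omega_2$. Martin's Axiom and Cohen reals were used for overcomplete sets in \cite[\S 4]{Kos}, where the positive results assume $\dens X^*=\omega_1$.\smallskip

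Our last result concerns the other theme of \cite{HR}. Two normed spaces are \emph{densely isomorphic} if they have isomorphic dense subspaces. By \cite[Theorem A]{HR}, a non-separable WLD space always has two dense subspaces that are not densely isomorphic, and it is asked there whether the same is true of $\ell_\infty$. We show in Section \ref{Sec: D} that it is not.

\begin{theoremD} Any two dense subspaces of $\ell_\infty$ are densely isomorphic.
\end{theoremD}

We leave two problems open. Does Martin's Maximum imply that every normed space of density larger than $\omega_1$ has an uncountable biorthogonal system? For which Banach spaces are all dense subspaces densely isomorphic?

\section{Preliminaries}
All spaces are real, subspaces need not be closed, and dimension means Hamel dimension. A family of vectors is \emph{minimal} if none of them lies in the closed span of the others. By the Hahn--Banach theorem, the minimal families are exactly the vector parts of biorthogonal systems. If $T$ is a bounded operator and $(Ty_\alpha)$ is minimal, then so is $(y_\alpha)$. For sets of ordinals, $A<B$ means that each element of $A$ precedes each element of $B$. We follow \cite{HMVZ} for Banach spaces and \cite{Kunen} for set theory.

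\subsection{WLD Banach spaces}
A biorthogonal system is \emph{fundamental} if its vectors are linearly dense. Given a family $(e_\alpha)_{\alpha\in\Gamma}$ in $X$, a functional $\p\in X^*$ is \emph{countably supported} by it if $\langle\p,e_\alpha\rangle=0$ for all but countably many $\alpha$. We only need the following property of WLD spaces: they admit a fundamental biorthogonal system whose vectors countably support every functional \cite[Theorem 5.37]{HMVZ}.

\subsection{Luzin subspaces}
The following name is suggested by Luzin sets of reals.
\begin{definition} A dense subspace $Y$ of a Banach space $X$ is a \emph{Luzin subspace} if $Y\cap W$ has at most countable dimension for each closed subspace $W$ of infinite codimension in $X$.
\end{definition}

\begin{fact}\label{fact: Luzin} If $Y$ is a Luzin subspace of $X$, then the closure of each non-separable subspace of $Y$ has finite codimension in $X$, and $Y$ contains no uncountable biorthogonal system.
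\end{fact}
\begin{proof} The first assertion holds because non-separable spaces have uncountable dimension. If $\{u_\xi;\p_\xi\}_{\xi<\omega_1}\subseteq Y\times X^*$ were biorthogonal, then $W:=\bigcap_{n<\omega}\ker\p_n$ would have infinite codimension and would contain the independent vectors $u_\xi$ ($\omega\leq\xi<\omega_1$).
\end{proof}

The next criterion abstracts the last part of the proof of \cite[Theorem B]{HR}.
\begin{lemma}\label{lem: criterion} Let $X$ be a Banach space, $S$ a subspace of finite codimension in $X^*$, and $(y_\alpha)_{\alpha<\omega_1}\subseteq X$. Assume that
\begin{itemize}
\item[{\bf (D)}] for every $n\geq1$, all linearly independent $\p_1,\dots,\p_n\in S$, and every uncountable family $\mathcal F$ of pairwise disjoint $n$-element subsets of $\omega_1$, there is $\{\alpha_1,\dots,\alpha_n\}\in\mathcal F$ with $\det\big(\langle\p_j,y_{\alpha_i}\rangle\big)_{i,j=1}^n\neq0$.
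\end{itemize}
Then $X$ has a Luzin subspace.
\end{lemma}
\begin{proof} By the case $n=1$, the annihilator of $\{y_\alpha\}_{\alpha<\omega_1}$ meets $S$ only in $0$, so it is finite-dimensional. Hence $Y:=E+\spn\{y_\alpha\}_{\alpha<\omega_1}$ is dense for some finite-dimensional $E$.

Suppose that $W$ is closed, has infinite codimension, and contains linearly independent vectors $u_\xi\in Y$ ($\xi<\omega_1$). Write $u_\xi=z_\xi+\sum_{\alpha\in F_\xi}a_{\xi,\alpha}y_\alpha$, with $z_\xi\in E$, $F_\xi$ finite, and $a_{\xi,\alpha}\neq0$. We may assume that the sets $F_\xi$ form a $\Delta$-system with root $\Delta$ and that $|F_\xi\setminus\Delta|=n$ for all $\xi$. Here $n\geq1$, as the $u_\xi$ do not lie in a finite-dimensional space. The closed subspace $W+E+\spn\{y_\alpha\}_{\alpha\in\Delta}$ has infinite codimension, so it is annihilated by some independent $\p_1,\dots,\p_n\in S$. Then
$$\sum_{\alpha\in F_\xi\setminus\Delta}a_{\xi,\alpha}\langle\p_j,y_\alpha\rangle=0\qquad(j\leq n,\ \xi<\omega_1),$$
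and {\bf (D)} fails for $\mathcal F=\{F_\xi\setminus\Delta\}_{\xi<\omega_1}$.
\end{proof}

\subsection{Geometric vectors}
We fix injections $\sigma_\alpha\colon\alpha\to\omega$ ($\alpha<\omega_1$) that are \emph{coherent}: for $\gamma<\alpha$, the maps $\sigma_\alpha\flag\gamma$ and $\sigma_\gamma$ differ at finitely many points only. Their existence is a classical theorem of ZFC (see the proof of \cite[Theorem II.5.9]{Kunen}). Note that $\{\sigma_\alpha\flag\gamma\colon\gamma\leq\alpha<\omega_1\}$ is countable for each $\gamma<\omega_1$. Given a bounded family $(e_\beta)_{\beta<\omega_1}$ in a Banach space and scalars $t_\alpha\in(0,1)$, we shall consider the vectors
\begin{equation}\label{eq: y}
y_\alpha:=\sum_{\beta<\alpha}(t_\alpha)^{\sigma_\alpha(\beta)}e_\beta\qquad(\alpha<\omega_1).
\end{equation}

\begin{lemma}\label{lem: curves} For $i=1,\dots,n$, let $(w_\beta)_{\beta\in B_i}$ be a bounded family that spans $\R^n$, let $\tau_i\colon B_i\to\omega$ be injective, and put $v_i(s):=\sum_{\beta\in B_i}s^{\tau_i(\beta)}w_\beta$. Then
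$$F(s_1,\dots,s_n):=\det\big(v_1(s_1),\dots,v_n(s_n)\big)$$
is real-analytic on $(-1,1)^n$ and not identically zero.
\end{lemma}
\begin{proof} Each $v_i$ is a power series with bounded coefficients. A vector orthogonal to the range of $v_i$ is orthogonal to all these coefficients, hence it is $0$. So each range spans $\R^n$, and we can successively choose $s_i$ with $v_i(s_i)\notin\spn\{v_j(s_j)\}_{j<i}$.
\end{proof}

\section{WLD Banach spaces of density $\omega_1$}\label{Sec: A}
This section contains the proof of Theorem A. We begin with the set of parameters. Its construction is in the spirit of von Neumann's algebraically independent numbers \cite{vN}; compare also the perfect set of Hart and Kunen \cite{HK} that meets each $C^2$ arc in a small set. We call two tuples \emph{disjoint} if no entry of one is an entry of the other.

\begin{lemma}\label{lem: thin} There is a set $P\subseteq[0,1/2)$ of cardinality $\cc$ with the following property. If $F$ is real-analytic on $(-1,1)^n$ and not identically zero, then every family of pairwise disjoint injective $n$-tuples from $P$ on which $F$ vanishes is countable.
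\end{lemma}
\begin{proof} Choose an injection $\nu\colon 2^{<\omega}\to\{2,3,\dots\}$ such that $\nu(s)<\nu(s')$ whenever $s$ is shorter than $s'$, and set
$$t(x):=\sum_{k=0}^\infty x(k)\,2^{-\nu(x\flag k)!}\quad(x\in2^\omega),\qquad P:=\{t(x)\colon x\in2^\omega\}.$$
Let $x\neq x'$, let $s$ be their longest common initial segment, and put $m(x,x'):=\nu(s)$. Since $\sum_{l>m}2^{-l!}\leq\frac12\,2^{-m!}$ for $m\geq2$, we have
\begin{equation}\label{eq: scales}
\tfrac12\cdot2^{-m(x,x')!}\leq|t(x)-t(x')|\leq2\cdot2^{-m(x,x')!}.
\end{equation}
In particular, $t$ is injective.

Suppose that $\mathcal Z\subseteq(2^\omega)^n$ is an uncountable family of pairwise disjoint injective tuples and that $F$ vanishes on their images under $t$. As $(2^\omega)^n$ is second countable, there are $x\in\mathcal Z$ and a sequence $x^k\in\mathcal Z\setminus\{x\}$ converging to $x$. By disjointness, the numbers $m_i^k:=m(x_i^k,x_i)$ are defined, and they tend to infinity with $k$. For large $k$ the numbers $m_1^k,\dots,m_n^k$ are distinct, being the values of $\nu$ at long initial segments of the distinct points $x_1,\dots,x_n$. After passing to a subsequence and permuting the variables, we have $m_1^k<\dots<m_n^k$ for all $k$. By \eqref{eq: scales}, the increments $h_i^k:=t(x_i^k)-t(x_i)$ are non-zero, tend to $0$, and satisfy
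\begin{equation}\label{eq: separation}
\lim_{k\to\infty}\frac{|h_{i+1}^k|}{|h_i^k|^N}=0\qquad(i<n,\ N\in\N).
\end{equation}

\begin{claim}\label{claim: series} If $1\leq i\leq n$ and $G$ is a non-zero power series in $i$ variables that converges near $0$, there is $N$ such that $|G(h_1^k,\dots,h_i^k)|\geq|h_i^k|^N$ for all large $k$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim: series}] We use induction on $i$. Write
$$G(h_1,\dots,h_i)=h_i^d\,\big(G_0(h_1,\dots,h_{i-1})+h_i\,R(h_1,\dots,h_i)\big),$$
where $G_0$ and $R$ converge near $0$ and $G_0\neq0$. We have $h_i^k/G_0(h_1^k,\dots,h_{i-1}^k)\to0$. Indeed, for $i=1$ the series $G_0$ is a non-zero constant, and for $i>1$ this follows from the inductive assumption and \eqref{eq: separation}. Since $R$ is bounded near $0$, we can take $N=d+1$.
\end{proof}

The Taylor series of $F$ at $(t(x_1),\dots,t(x_n))$ is non-zero, because $(-1,1)^n$ is connected. By the claim, $F(t(x_1^k),\dots,t(x_n^k))\neq0$ for large $k$, a contradiction.
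\end{proof}

In view of Fact \ref{fact: Luzin}, Theorem A is a particular case of the next result. Its hypothesis is that of Koszmider's theorem on overcomplete sets \cite[\S 3]{Kos}.

\begin{theorem}\label{th: ZFC} Let $X$ be a Banach space with a linearly dense family $(e_\beta)_{\beta<\omega_1}$ such that the space $S$ of countably supported functionals has finite codimension in $X^*$. Then $X$ has a Luzin subspace.
\end{theorem}
\begin{proof} We may assume $\|e_\beta\|\leq1$. Pick distinct non-zero numbers $t_\alpha\in P$ ($\alpha<\omega_1$) and define $y_\alpha$ by \eqref{eq: y}. According to Lemma \ref{lem: criterion}, it is enough to verify {\bf (D)}.

Let $\p_1,\dots,\p_n\in S$ and $\mathcal F$ be as in {\bf (D)}, and put $\Phi:=(\p_1,\dots,\p_n)\colon X\to\R^n$. Choose $\gamma<\omega_1$ such that $\Phi e_\beta=0$ for $\beta\geq\gamma$. The map $\Phi$ is onto and $(e_\beta)_{\beta<\omega_1}$ is linearly dense, so $(\Phi e_\beta)_{\beta<\gamma}$ spans $\R^n$. Only countably many members of $\mathcal F$ meet $\gamma$, and we discard them. By coherence, we can shrink $\mathcal F$ to an uncountable family for which there are injections $\tau_1,\dots,\tau_n\colon\gamma\to\omega$ with
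$$\sigma_{\alpha_i}\flag\gamma=\tau_i\qquad\big(\{\alpha_1<\dots<\alpha_n\}\in\mathcal F,\ i\leq n\big).$$
Put $v_i(s):=\sum_{\beta<\gamma}s^{\tau_i(\beta)}\Phi e_\beta$ and let $F$ be the function from Lemma \ref{lem: curves}. For each member of $\mathcal F$ we have $\Phi y_{\alpha_i}=v_i(t_{\alpha_i})$, whence
$$\det\big(\langle\p_j,y_{\alpha_i}\rangle\big)_{i,j=1}^n=F(t_{\alpha_1},\dots,t_{\alpha_n}).$$
The tuples on the right are injective and pairwise disjoint, and $F$ does not depend on the member of $\mathcal F$. By Lemma \ref{lem: thin}, only countably many of these determinants vanish.
\end{proof}

The theorem also applies to $C([0,\omega_1])$. The constant $1$ and the functions $1_{(\beta,\omega_1]}$ ($\beta<\omega_1$) are linearly dense there, and they countably support every measure that vanishes on $\{\omega_1\}$. Further examples come from the following observation.

\begin{lemma}\label{lem: extension} Let $E$ be a closed separable subspace of a Banach space $X$. If $X/E$ has a dense subspace without uncountable biorthogonal systems, then so does $X$.
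\end{lemma}
\begin{proof} Let $Z$ be such a subspace of $X/E$ and let $Q$ be the quotient map. Then $Q^{-1}(Z)$ is dense in $X$. Suppose that it contains a biorthogonal system $\{u_\xi;\p_\xi\}_{\xi<\omega_1}$. We may assume that $\|\p_\xi\|\leq C$ for all $\xi$. Let $D$ be a countable dense subset of $E$. For each $d\in D$ choose, if possible, $v_d\in\spn\{u_\xi\}_{\xi<\omega_1}$ with $\|v_d-d\|<1/(2C)$. There is $\gamma<\omega_1$ such that all $v_d$ belong to $\spn\{u_\xi\}_{\xi<\gamma}$.

Let $\xi\geq\gamma$ and $v\in u_\xi+\spn\{u_\eta\}_{\eta\neq\xi}$. If $\|Qv\|<1/(2C)$, then $\|v-d\|<1/(2C)$ for some $d\in D$. Thus $v_d$ is defined and $\|v-v_d\|<1/C$, although $\langle\p_\xi,v-v_d\rangle=1$. This contradiction shows that $(Qu_\xi)_{\gamma\leq\xi<\omega_1}$ is a minimal family in $Z$, which is impossible.
\end{proof}

\begin{corollary} The space $\ell_\infty$ has a non-separable subspace without uncountable biorthogonal systems.
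\end{corollary}
\begin{proof} Let $X$ be the closed span of $c_0$ and of the characteristic functions of $\omega_1$ almost disjoint infinite subsets of $\N$. Then $X/c_0$ is isometric to the WLD space $c_0(\omega_1)$, so Theorem A and Lemma \ref{lem: extension} apply.
\end{proof}

\section{Large Banach spaces}\label{Sec: B}
Hajnal's theorem \cite{Haj} implies that, if $\kappa\geq\omega_2$ and $f(\alpha)$ is a countable subset of $\kappa$ for each $\alpha<\kappa$, then there is $H\subseteq\kappa$ with $|H|=\kappa$ such that $\beta\notin f(\alpha)$ for distinct $\alpha,\beta\in H$. Adapting \cite[Theorem 3.6]{RS}, we can thus remove the assumption on cardinal arithmetic from \cite[Corollary 5.4]{HR}.

\begin{theorem}\label{th: large} Let $X$ be a Banach space with a fundamental biorthogonal system and with $\kappa:=\dens X\geq\omega_2$. Then each dense subspace $Y$ of $X$ contains a biorthogonal system of cardinality $\kappa$.
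\end{theorem}
\begin{proof} Let $\{e_\alpha;e_\alpha^*\}_{\alpha<\kappa}$ be a fundamental system and choose $y_\alpha\in Y$ with $\langle e_\alpha^*,y_\alpha\rangle=1$. Since $y_\alpha$ is the limit of a sequence in $\spn\{e_\beta\}_{\beta<\kappa}$, the set $f(\alpha):=\{\beta\colon\langle e_\beta^*,y_\alpha\rangle\neq0\}$ is countable. If $H$ is as above, then $\{y_\alpha;e_\alpha^*\}_{\alpha\in H}$ is biorthogonal.
\end{proof}

Biorthogonal systems in separable spaces are countable. Therefore, Theorem B follows from Theorem A and Theorem \ref{th: large}.

\section{General Banach spaces}\label{Sec: C}
We now turn to Theorem C. First, we record the part of $(\star)$ that is true in ZFC.
\begin{fact}\label{fact: l1} If $X$ contains a copy of $\ell_1(\omega_1)$, then each dense subspace $Y$ of $X$ contains an uncountable biorthogonal system.
\end{fact}
\begin{proof} Let $(x_\alpha)_{\alpha<\omega_1}$ and $c>0$ satisfy $\|\sum a_\alpha x_\alpha\|\geq c\sum|a_\alpha|$ for all finite sums. Vectors $y_\alpha\in Y$ with $\|y_\alpha-x_\alpha\|<c/2$ satisfy the same estimate with $c/2$, so they form a minimal family.
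\end{proof}

\subsection{The Cohen model: density $\omega_1$}
Let $\Co$ be the poset of non-empty open subintervals of $(0,1)$ with rational endpoints, ordered by inclusion. Let $\Co_I$ be the finite support product of copies of $\Co$ indexed by $I$. In this subsection and the next, $V$ satisfies CH and $G$ is $\Co_{\omega_2}$-generic over $V$. We write $t_\alpha\in(0,1)$ for the real added by the $\alpha$-th coordinate, and $G_J:=G\cap\Co_J$ for $J\in V$, $J\subseteq\omega_2$. We shall use the following standard facts (see \cite[Chapters VII and VIII]{Kunen}).
\begin{itemize}
\item $\Co_I$ is ccc. It preserves cofinalities, and each countable subset of a ground model set is covered by a countable set from the ground model.
\item $V[G]$ is a $\Co_{\omega_2\setminus J}$-generic extension of $V[G_J]$, and CH holds in $V[G_J]$ if $|J|\leq\omega_1$.
\item If $\kappa$ is infinite, a subset of cardinality at most $\kappa$ of a set in $V$ belongs to $V[G_J]$ for some $J\in V$ with $|J|\leq\kappa$.
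\item If $\alpha_1,\dots,\alpha_n\notin J$ are distinct, then $(t_{\alpha_1},\dots,t_{\alpha_n})$ avoids each closed nowhere dense subset of $(0,1)^n$ coded in $V[G_J]$.
\end{itemize}

\begin{theorem}\label{th: Cohen small} In $V[G]$, every Banach space $X$ of density $\omega_1$ that contains no copy of $\ell_1(\omega_1)$ has a Luzin subspace.
\end{theorem}
\begin{proof} Take a dense $\Q$-linear subspace $D$ of $X$ of cardinality $\omega_1$ and identify it with $\bigoplus_{\omega_1}\Q$. The norm of $D$ is coded by a subset of $D\times\Q$, so it belongs to $V[G_I]$ for some $I$ with $|I|\leq\omega_1$. Replacing $V$ with $V[G_I]$ and relabelling the remaining coordinates, we may assume that $(D,\|\cdot\|)\in V$. We denote by $B_D$ the unit ball of $D$.

\begin{claim}\label{claim: capture} For each $\p\in X^*$ there is a countable $J\in V$ such that $\p\flag D\in V[G_J]$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim: capture}] We may assume $\|\p\|\leq1$. Let $\dot\p$ be a name for $\p\flag D$ which every condition forces to be a $\Q$-linear map from $D$ to $\R$ dominated by the norm. Working in $V$, let $J$ be the set of those $\xi<\omega_2$ for which there are conditions $p^0,p^1$ that agree outside the coordinate $\xi$, a vector $z\in B_D$, and rationals $r<r'$ with
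$$p^0\Vdash\dot\p(z)\leq r\qquad\text{and}\qquad p^1\Vdash\dot\p(z)\geq r'.$$

Suppose that $J$ is uncountable and choose witnesses $p^0_\xi,p^1_\xi,z_\xi$ for $\xi\in J$. There is an uncountable $J'\subseteq J$ on which $r$ and $r'$ are constant and the sets $\supp p_\xi^0\cup\supp p_\xi^1$ form a $\Delta$-system with a root $R$ disjoint from $J'$. Then $p^0_\xi\flag R=p^1_\xi\flag R$, and we may assume that this restriction does not depend on $\xi\in J'$. Hence, for any finite $F\subseteq J'$ and any $i\colon F\to\{0,1\}$, the conditions $p_\xi^{i(\xi)}$ ($\xi\in F$) have a common extension. Given rationals $(a_\xi)_{\xi\in F}$, let $a^+$ be the sum of the positive ones and $a^-$ the sum of the absolute values of the negative ones, and put $z:=\sum a_\xi z_\xi$. Choosing $i$ according to the signs, we find a condition that forces $\dot\p(z)\geq r'a^+-ra^-$ and one that forces $\dot\p(z)\leq ra^+-r'a^-$. Therefore
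$$2\Big\|\sum_{\xi\in F}a_\xi z_\xi\Big\|\geq(r'-r)\sum_{\xi\in F}|a_\xi|.$$
So $X$ contains a copy of $\ell_1(\omega_1)$, contrary to the assumption. Thus $J$ is countable.

Now let $z\in B_D$, $r\in\Q$, $p\Vdash\dot\p(z)\leq r$, and $\xi\notin J$. The condition obtained from $p$ by erasing the coordinate $\xi$ also forces $\dot\p(z)\leq r$. Otherwise, some extension $q$ of it would force $\dot\p(z)\geq r'$ for a rational $r'>r$. Replacing $q(\xi)$ with $p(\xi)$ gives an extension of $p$, and we would get $\xi\in J$. After finitely many such steps, we see that $p\flag J\Vdash\dot\p(z)\leq r$. Consequently,
$$\langle\p,z\rangle=\inf\{r\in\Q\colon p\Vdash\dot\p(z)\leq r\text{ for some }p\in G_J\}\qquad(z\in B_D),$$
and the claim follows.
\end{proof}

Fix in $V$ an enumeration $(e_\beta)_{\beta<\omega_1}$ of $B_D$ and the injections $\sigma_\alpha$, and define $y_\alpha$ by \eqref{eq: y} using the Cohen reals $t_\alpha$. We verify {\bf (D)} with $S=X^*$. Let $\p_1,\dots,\p_n$ and $\mathcal F$ be as there and put $\Phi:=(\p_1,\dots,\p_n)$. Choose a countable $J\in V$ with $\Phi\flag D\in V[G_J]$, an ordinal $\gamma<\omega_1$ such that $(\Phi e_\beta)_{\beta<\gamma}$ spans $\R^n$, and $\{\alpha_1,\dots,\alpha_n\}\in\mathcal F$ disjoint from $J\cup\gamma$. Apply Lemma \ref{lem: curves} to
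$$v_i(s):=\sum_{\beta<\alpha_i}s^{\sigma_{\alpha_i}(\beta)}\Phi e_\beta\qquad(i\leq n).$$
The zero set in $(0,1)^n$ of the resulting function $F$ is closed, nowhere dense, and coded in $V[G_J]$. Hence $\det(\langle\p_j,y_{\alpha_i}\rangle)_{i,j=1}^n=F(t_{\alpha_1},\dots,t_{\alpha_n})\neq0$, and Lemma \ref{lem: criterion} applies.
\end{proof}

\subsection{The Cohen model: larger densities}
Here no fundamental system is available and Hajnal's theorem has to be replaced. We need two lemmata, the first of which is a result of ZFC.

\begin{lemma}\label{lem: triangular} Let $Y$ be a normed space, $(y_\xi)_{\xi<\omega_1}\subseteq Y$, and $(\p_\xi)_{\xi<\omega_1}\subseteq B_{Y^*}$. Assume that $\langle\p_\xi,y_\xi\rangle=1$ and $\langle\p_\xi,y_\eta\rangle=0$ for $\eta<\xi$. Assume also that there is a countable set $H\subseteq\ell_\infty(\omega_1)$ such that, for each $\eta<\omega_1$, the function $(\langle\p_\xi,y_\eta\rangle)_{\xi<\eta}$ is a uniform limit of restrictions to $\eta$ of elements of $H$. Then $Y$ contains an uncountable biorthogonal system.
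\end{lemma}
\begin{proof} Consider the map $\xi\mapsto(h(\xi))_{h\in H}$ into the separable metrisable space $\R^H$. For all but countably many $\xi$, each neighbourhood of the image of $\xi$ contains the images of uncountably many ordinals. For such $\xi$, choose $\xi_k>\xi$ ($k\in\N$) with $h(\xi_k)\to h(\xi)$ for all $h\in H$. Put $\xi^*:=\sup_k\xi_k$ and let $\psi_\xi$ be a $w^*$-cluster point of $(\p_\xi-\p_{\xi_k})_{k\in\N}$.

Clearly, $\langle\psi_\xi,y_\xi\rangle=1$ and $\langle\psi_\xi,y_\eta\rangle=0$ for $\eta<\xi$. If $\eta>\xi^*$, uniform approximation gives $\langle\p_{\xi_k},y_\eta\rangle\to\langle\p_\xi,y_\eta\rangle$, so again $\langle\psi_\xi,y_\eta\rangle=0$. Take an uncountable set $A$ of such ordinals with $\xi^*<\eta$ whenever $\xi<\eta$ are in $A$. Then $\{y_\xi;\psi_\xi\}_{\xi\in A}$ is biorthogonal.
\end{proof}

The second lemma gives metric forms of two well-known properties of Cohen forcing: the approximation property, which goes back to Mitchell \cite{Mit}, and the product lemma. If $M$ is an inner model, $\Gamma\in M$, and $u\in\ell_\infty(\Gamma)$, we denote by $d_M(u)$ the distance from $u$ to $\ell_\infty(\Gamma)\cap M$.

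\begin{lemma}\label{lem: approx} Let $K$ be $\Co_I$-generic over $M$, let $\Gamma\in M$, and let $u,v\in\ell_\infty(\Gamma)\cap M[K]$.
\begin{enumerate}
\item If $d_M(u\flag B)=0$ for each countable $B\subseteq\Gamma$ with $B\in M$, then $d_M(u)=0$.
\item If $I_0,I_1\in M$ are disjoint subsets of $I$, $u\in M[K_{I_0}]$, and $v\in M[K_{I_1}]$, then $\|u-v\|\geq d_M(u)$.
\end{enumerate}
\end{lemma}
\begin{proof} (i) Suppose that $p\in K$ forces $\|\dot u\|\leq C$ and $d_M(\dot u)>\e$, where $C$ and $\e$ are positive rationals. For each $q\leq p$ there are $\gamma\in\Gamma$, $r\in\Q$, and $q_0,q_1\leq q$ such that
\begin{equation}\label{eq: split}
q_0\Vdash\dot u(\gamma)<r\qquad\text{and}\qquad q_1\Vdash\dot u(\gamma)>r+\e.
\end{equation}
Indeed, let $h(\gamma)$ be the infimum of the rationals $r$ such that some extension of $q$ forces $\dot u(\gamma)<r$. Then $h\in\ell_\infty(\Gamma)\cap M$, and if \eqref{eq: split} could not be arranged, $q$ would force $h\leq\dot u\leq h+\e$.

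By a closing-off argument in $M$, there are countable sets $J\subseteq I$ and $B\subseteq\Gamma$ such that $p\in\Co_J$ and, for each $q\leq p$ in $\Co_J$, \eqref{eq: split} holds with $\gamma\in B$ and $q_0,q_1\in\Co_J$. By assumption, some $q\leq p$ forces $\|\dot u\flag B-h\|<\e/2$ for some $h\in M$. Choose $\gamma,r,q_0,q_1$ as above for $q\flag J$. Both $q_0$ and $q_1$ are compatible with $q$, so that $h(\gamma)<r+\e/2$ and $h(\gamma)>r+\e/2$, which is absurd.

(ii) Let $\dot u$ be a $\Co_{I_0}$-name for $u$ and $\dot v$ a $\Co_{I_1}$-name for $v$. Fix rationals $\e>\|u-v\|$ and $\theta>0$, and take $(p_0,p_1)\in K_{I_0}\times K_{I_1}$ forcing $\|\dot u-\dot v\|\leq\e$. In $M$, choose for each $\gamma\in\Gamma$ a condition $q_\gamma\leq p_1$ in $\Co_{I_1}$ and $h(\gamma)\in\Q$ with $q_\gamma\Vdash|\dot v(\gamma)-h(\gamma)|\leq\theta$. Then $(p_0,q_\gamma)$ forces $|\dot u(\gamma)-h(\gamma)|\leq\e+\theta$. As $\dot u$ is a $\Co_{I_0}$-name, $p_0$ alone forces this. Hence $d_M(u)\leq\e+\theta$.
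\end{proof}

\begin{theorem}\label{th: Cohen large} In $V[G]$, every normed space $Y$ with $\dens Y\geq\omega_2$ contains an uncountable biorthogonal system.
\end{theorem}
\begin{proof} We work in $V[G]$ and write $M_\gamma:=V[G_\gamma]$ for $\gamma<\omega_2$. Each $M_\gamma$ contains only $\omega_1$ reals. We distinguish two cases.\smallskip

\emph{Case 1: some bounded operator $T\colon Y\to\ell_\infty$ has range of density at least $\omega_2$.}
For each $\gamma<\omega_2$ of cofinality $\omega_1$, choose $y_\gamma\in Y$ with $d_{M_\gamma}(Ty_\gamma)>0$ and a countable $J_\gamma\in V$ with $Ty_\gamma\in V[G_{J_\gamma}]$. By Fodor's lemma, there are $\rho<\omega_2$ and a stationary set of $\gamma>\rho$ with $J_\gamma\cap\gamma\subseteq\rho$. It has an uncountable subset $A$ such that $J_\gamma\subseteq\gamma'$ whenever $\gamma<\gamma'$ are in $A$. The sets $J_\gamma\setminus\rho$ ($\gamma\in A$) are then pairwise disjoint.

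Fix $\gamma\in A$ and let $v$ be a rational linear combination of the vectors $Ty_{\gamma'}$ with $\gamma'\in A\setminus\{\gamma\}$. Apply Lemma \ref{lem: approx}(ii) over $M_\rho$, with $I_0=J_\gamma\setminus\rho$ and $I_1=\omega_2\setminus(\rho\cup J_\gamma)$. We obtain $\|Ty_\gamma-v\|\geq d_{M_\rho}(Ty_\gamma)>0$. So $(Ty_\gamma)_{\gamma\in A}$ is minimal, and hence so is $(y_\gamma)_{\gamma\in A}$.\smallskip

\emph{Case 2: every bounded operator $Y\to\ell_\infty$ has range of density at most $\omega_1$.}
By recursion, choose $y_\alpha\in Y$ and $\p_\alpha\in B_{Y^*}$ ($\alpha<\omega_2$) with $\langle\p_\alpha,y_\alpha\rangle=1$ and $\langle\p_\alpha,y_\beta\rangle=0$ for $\beta<\alpha$. Put $u_\beta:=(\langle\p_\alpha,y_\beta\rangle)_{\alpha<\omega_2}\in\ell_\infty(\omega_2)$.

For $\gamma<\omega_2$, consider the pairs $(B,H)$ where $B\in V$ is a countable subset of $\gamma$ and $H\in M_\gamma$ is a countable subset of $\ell_\infty(B)$. There are at most $\omega_1$ of them. So we can find $f(\gamma)<\omega_2$ such that, for each such pair:
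\begin{itemize}
\item[(a)] $d_{M_{f(\gamma)}}(u_\beta\flag B)=0$ for all $\beta<\omega_2$;
\item[(b)] if $u_\beta\flag B\in\overline H$ for some $\beta\geq\gamma$, then this happens for some $\beta\in[\gamma,f(\gamma))$.
\end{itemize}
For (a) we used that $\{u_\beta\flag B\}_{\beta<\omega_2}$ has a dense subset of cardinality at most $\omega_1$, and that such a subset is contained in some $M_{\gamma'}$.

Let $\delta<\omega_2$ have cofinality $\omega_1$ and be closed under $f$. Each countable subset $B$ of $\delta$ in $M_\delta$ is covered by one in $V$, which is bounded in $\delta$. Hence (a) gives $d_{M_\delta}(u_\delta\flag B)=0$. By Lemma \ref{lem: approx}(i), $d_{M_\delta}(u_\delta\flag\delta)=0$. By the ccc, there is then a countable $H\subseteq\ell_\infty(\delta)$ with $H\in M_\delta$ and $u_\delta\flag\delta\in\overline H$.

We now define an increasing sequence $(\beta_\xi)_{\xi<\omega_1}$ in $\delta$. Given $(\beta_\eta)_{\eta<\xi}$, cover its range by a countable set $B\subseteq\delta$ from $V$. The set $H_B:=\{h\flag B\colon h\in H\}$ belongs to $M_\delta$ and is coded by a countable subset of a set in $V$. Thus there is $\gamma<\delta$ with $B\subseteq\gamma$ and $H_B\in M_\gamma$. Since $u_\delta\flag B\in\overline{H_B}$, (b) yields $\beta_\xi\in[\gamma,\delta)$ with $u_{\beta_\xi}\flag B\in\overline{H_B}$. Finally, Lemma \ref{lem: triangular} applies to $(y_{\beta_\xi})_{\xi<\omega_1}$, $(\p_{\beta_\xi})_{\xi<\omega_1}$, and the countably many functions $\xi\mapsto h(\beta_\xi)$ ($h\in H$).
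\end{proof}

Theorems \ref{th: Cohen small} and \ref{th: Cohen large}, together with Facts \ref{fact: Luzin} and \ref{fact: l1}, prove Theorem C(i).

\subsection{Martin's Axiom}
Let $L:=\omega_1\times\omega$ and $C_\alpha:=\{\alpha\}\times\omega$. Take almost disjoint infinite sets $A_\beta\subseteq\omega$ ($\beta<\omega_1$), partition each $A_\beta$ into infinite sets $A_{\beta,\alpha}$ ($\alpha\leq\beta$), and put
$$U_\beta:=\{(\alpha,n)\colon\alpha\leq\beta,\ n\in A_{\beta,\alpha}\}.$$
The sets $U_\beta$ are countable and have pairwise finite intersections, and $U_\beta\cap C_\alpha$ is infinite for $\alpha\leq\beta$. Let $X$ be the closed span in $\ell_\infty(L)$ of $c_0(L)$ and the functions $1_{U_\beta}$. Both $c_0(L)$ and $X/c_0(L)$ are isometric to $c_0(\omega_1)$. Hence $X$ is an Asplund space of density $\omega_1$; in particular, it contains no copy of $\ell_1$. The following properties of $x\in X$ are clear for combinations of the generators and pass to uniform limits:
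\begin{itemize}
\item $x$ has countable support;
\item $x$ has a limit $\lambda_\beta(x)$ along the cofinite filter of $U_\beta$, for each $\beta$;
\item for $\e>0$, the set $\{|x|\geq\e\}$ is covered by a finite set and finitely many $U_\beta$'s.
\end{itemize}

Theorem C(ii) is contained in the next result. We use ${\rm MA}_{\omega_1}$ only through its standard consequence that every uncountable subset of a ccc poset has an uncountable centred subset. Building functionals from finite approximations in this way follows \cite{Tod} and \cite[\S 4]{Kos}.

\begin{theorem}[${\rm MA}_{\omega_1}$]\label{th: MA} Every dense subspace $Y$ of the space $X$ above contains an uncountable biorthogonal system.
\end{theorem}
\begin{proof} Choose $y_\beta\in Y$ with $\|y_\beta-1_{U_\beta}\|<1/2$, so that $\|y_\beta\|<3/2$ and $\lambda_\beta(y_\beta)>1/2$. Supports being countable, there is an uncountable $S\subseteq\omega_1$ such that $y_\beta$ vanishes on $C_\alpha$ whenever $\beta<\alpha$ are in $S$. For such $\beta<\alpha$ we also have $\lambda_\alpha(y_\beta)=0$. Let $Z_\alpha$ be the space of finitely supported elements of $\ell_1(C_\alpha)$, with the $\ell_1$-norm, regarded as functionals on $X$.

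\begin{claim}\label{claim: interpolation} For each $m$ there is a constant $c_m$ with the following property. If $\alpha\in S$, $F\subseteq S\cap[\alpha,\omega_1)$, $|F|\leq m$, and $|b_\beta|\leq\e$ for $\beta\in F$, then there is $\chi\in Z_\alpha$ with $\|\chi\|\leq c_m\e$ and $\langle\chi,y_\beta\rangle=b_\beta$ for $\beta\in F$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim: interpolation}] The matrix $(\lambda_{\gamma}(y_\beta))_{\beta,\gamma\in F}$ is triangular, with determinant larger than $2^{-m}$. As $U_\gamma\cap C_\alpha$ is infinite, we can choose $d_\gamma\in U_\gamma\cap C_\alpha$ so that $(y_\beta(d_\gamma))_{\beta,\gamma\in F}$ has determinant larger than $2^{-m}$ too. Its entries are bounded by $3/2$, so Cramer's rule gives $\chi$, supported on $\{d_\gamma\}_{\gamma\in F}$.
\end{proof}

Let $\mathbb P$ consist of the finite sets $F\subseteq S$ such that each $\alpha\in F$ has a \emph{witness}, that is, some $\psi\in Z_\alpha$ with $\|\psi\|<2$ and $\langle\psi,y_\beta\rangle=\delta_{\alpha,\beta}$ for $\beta\in F$. We order $\mathbb P$ by reverse inclusion. It is closed under subsets, and it contains all singletons because $y_\alpha>1/2$ on $U_\alpha\cap C_\alpha$.

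\begin{claim}\label{claim: ccc} $\mathbb P$ is ccc.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim: ccc}] Let $F_\xi$ ($\xi<\omega_1$) be distinct conditions, with witnesses $\psi_\alpha^\xi$. We shall repeatedly pass to uncountable subfamilies and relabel. First, we may assume that $|F_\xi|=m$, that $\|\psi^\xi_\alpha\|\leq2-\theta$ for a fixed $\theta>0$, and that the $F_\xi$ form a $\Delta$-system with root $R$ and $R<F_\xi\setminus R<F_\eta\setminus R$ for $\xi<\eta$. Fix $\e>0$ with $c_{2m}\e<\theta$. As $Z_\alpha$ is separable, we may also assume that
\begin{equation}\label{eq: root}
\|\psi_\alpha^\xi-\psi_\alpha^\eta\|<\e/2\qquad(\alpha\in R,\ \xi,\eta<\omega_1).
\end{equation}
Consider the sets
$$D_\xi:=\bigcup_{\alpha\in F_\xi\setminus R}\supp\psi_\alpha^\xi,\qquad L_\eta:=\bigcup_{\beta\in F_\eta\setminus R}\{|y_\beta|\geq\e/2\}.$$
The sets $D_\xi$ are finite and pairwise disjoint, and we may write $D_\xi=\{d_{\xi,1},\dots,d_{\xi,k}\}$ with $k$ fixed. Each $L_\eta$ is covered by a finite set and $\bigcup_{\beta\in H_\eta}U_\beta$, for some finite $H_\eta$. We may assume that the $H_\eta$ form a $\Delta$-system with root $H$, and that no $D_\xi$ meets the countable set $\bigcup_{\beta\in H}U_\beta$.

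There are $\xi<\eta$ with $D_\xi\cap L_\eta=\emptyset$. Suppose not, and fix a free ultrafilter $\mathcal U$ on $\omega$. For each $\eta\geq\omega$ there are then $l\leq k$ and $\beta\in H_\eta\setminus H$ with $\{\xi<\omega\colon d_{\xi,l}\in U_\beta\}\in\mathcal U$. Two values of $\eta$ with the same $l$ give distinct $\beta,\beta'$ with $U_\beta\cap U_{\beta'}$ infinite, a contradiction.

Fix such $\xi<\eta$. We show that $F_\xi\cup F_\eta\in\mathbb P$. If $\alpha\in F_\eta\setminus R$, then $\psi_\alpha^\eta$ is still a witness, as $F_\xi<\{\alpha\}$. Now let $\alpha\in F_\xi$. We have
$$|\langle\psi_\alpha^\xi,y_\beta\rangle|\leq\e\qquad(\beta\in F_\eta\setminus R).$$
For $\alpha\in R$ this follows from \eqref{eq: root} and $\langle\psi^\eta_\alpha,y_\beta\rangle=0$; otherwise it follows from $D_\xi\cap L_\eta=\emptyset$. By Claim \ref{claim: interpolation}, there is $\chi\in Z_\alpha$ with $\|\chi\|<\theta$ that agrees with $\psi^\xi_\alpha$ on $y_\beta$ for $\beta\in F_\eta\setminus R$, and vanishes on $y_\beta$ for $\beta\in F_\xi$, $\beta\geq\alpha$. It automatically vanishes on $y_\beta$ for $\beta\in F_\xi$, $\beta<\alpha$. Thus $\psi_\alpha^\xi-\chi$ is a witness for $\alpha$.
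\end{proof}

By ${\rm MA}_{\omega_1}$, there is an uncountable $A\subseteq S$ all of whose finite subsets belong to $\mathbb P$. Each $y_\alpha$ ($\alpha\in A$) has distance at least $1/2$ from $\spn\{y_\beta\}_{\beta\in A\setminus\{\alpha\}}$, so $(y_\alpha)_{\alpha\in A}$ is minimal.
\end{proof}

\section{Dense subspaces of $\ell_\infty$}\label{Sec: D}
We return to ZFC and prove Theorem D. The idea is to combine the injectivity of $\ell_\infty$ with a seminorm that enjoys a transfinite form of octahedrality, a notion due to Godefroy \cite{God}.

\begin{lemma}\label{lem: seminorm} There is a seminorm $p\leq\|\cdot\|$ on $\ell_\infty$ such that, for each subspace $E$ of dimension less than $\cc$, some unit vector $u$ satisfies $p(x+u)\geq p(x)+1$ for all $x\in E$.
\end{lemma}
\begin{proof} Take an independent family $r_\xi\in\{-1,1\}^\N$ ($\xi<\cc$). This means that, for each finite partial function $s$ from $\cc$ to $\{-1,1\}$, the \emph{cell}
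$$A_s:=\{n\in\N\colon r_\xi(n)=s(\xi)\text{ for all }\xi\in\operatorname{dom}s\}$$
is non-empty. By Zorn's lemma, there is an ideal $\mathcal I$ on $\N$ that is maximal among the ideals containing no cell. By maximality, for each $B\notin\mathcal I$ there is $s$ with $A_s\setminus B\in\mathcal I$. Define
$$p(x):=\inf\big\{t\geq0\colon\{|x|>t\}\in\mathcal I\big\}.$$

Let $x\in\ell_\infty$ and $k\in\N$. For some sign $\epsilon_k$, the set $B_k:=\{\epsilon_kx>p(x)-1/k\}$ is not in $\mathcal I$. Choose $s_k$ with $A_{s_k}\setminus B_k\in\mathcal I$. If $\xi\notin\operatorname{dom}s_k$, then $A_{s_k}\cap\{r_\xi=\epsilon_k\}$ is a cell. Its intersection with $B_k$ is therefore not in $\mathcal I$, and $|x+r_\xi|>p(x)+1-1/k$ there. Hence $p(x+r_\xi)\geq p(x)+1$ for all but countably many $\xi$. Since $E$ has a dense subset of cardinality less than $\cc$, one $\xi$ works for all $x\in E$.
\end{proof}

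\begin{theorem}\label{th: linfty} Let $Y$ and $Z$ be dense subspaces of $\ell_\infty$. There are an automorphism $T$ of $\ell_\infty$ and a dense subspace $Y_0$ of $Y$ such that $T(Y_0)$ is a dense subspace of $Z$.
\end{theorem}
\begin{proof} Let $(x_\alpha,\e_\alpha)_{\alpha<\cc}$ enumerate $\ell_\infty\times(0,1)$. We construct vectors $y_\alpha\in Y$ and a linear map $S$ from their span into $\ell_\infty$ such that
\begin{equation}\label{eq: induction}
\|y_\alpha-x_\alpha\|<2\e_\alpha,\qquad y_\alpha+Sy_\alpha\in Z,\qquad\|Sx\|\leq\tfrac12p(x)\ \text{ for all $x$ in the span}.
\end{equation}

Suppose that $S$ is already defined on $E:=\spn\{y_\beta\}_{\beta<\alpha}$. Applying the Hahn--Banach theorem to each coordinate, extend it to a linear map $\tilde S\colon\ell_\infty\to\ell_\infty$ with $\|\tilde Sx\|\leq\frac12p(x)$. Let $u$ be given by Lemma \ref{lem: seminorm} for $E+\R x_\alpha$, and pick $y_\alpha\in Y$ with $\|y_\alpha-x_\alpha-\e_\alpha u\|<\e_\alpha/2$. For $x\in E$,
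$$p(x+y_\alpha)\geq p(x+x_\alpha+\e_\alpha u)-\e_\alpha/2\geq p(x+x_\alpha)+\e_\alpha/2.$$
In particular, $y_\alpha\notin E$. As $Z$ is dense, there is $w$ with $\|w-\tilde Sx_\alpha\|<\e_\alpha/4$ and $y_\alpha+w\in Z$. Set $Sy_\alpha:=w$. Then, for $x\in E$,
$$\|S(x+y_\alpha)\|\leq\|\tilde S(x+x_\alpha)\|+\e_\alpha/4\leq\tfrac12\big(p(x+x_\alpha)+\e_\alpha/2\big)\leq\tfrac12p(x+y_\alpha).$$
By homogeneity, \eqref{eq: induction} is preserved, and the construction is complete.

The subspace $Y_0:=\spn\{y_\alpha\}_{\alpha<\cc}$ is dense, so $S$ extends to an operator on $\ell_\infty$ of norm at most $1/2$. Therefore $T:={\rm Id}+S$ is an automorphism, and $T(Y_0)\subseteq Z$.
\end{proof}

Dantas, H\'ajek, and Russo \cite{DHR} proved that some dense subspace of $\ell_\infty$ has an equivalent real-analytic norm. The introduction of \cite{HR} raises the possibility that another dense subspace has no smoothly renormable dense subspace at all. Theorem \ref{th: linfty} rules this out.

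\begin{corollary} Every dense subspace of $\ell_\infty$ has a dense subspace that admits an equivalent real-analytic norm.
\end{corollary}

\end{document}
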